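\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Testing all polynomial constraints at once]{Testing all polynomial constraints at once: a singularity-agnostic oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebraic model for a $p\times p$ Gaussian covariance matrix satisfies infinitely many polynomial constraints, and the power of a test depends heavily on which of them it uses. Let $n^*$ be the sample size needed by an oracle that knows the alternative and picks the constraint, of any degree, whose complete U-statistic detects it soonest. For every model, of codimension $r$, we construct one test that holds its level in finite samples at all null points and detects every alternative from $O(\min\{p\,n^*,\ p^2+r\,n^*\})$ observations. The implied constant depends only on the error probabilities.

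Every test loses a factor of order $\sqrt r$ against the oracle. Our factor is therefore optimal both for a single constraint and for models with $r\asymp p^2$, such as factor models with few factors and latent trees. When regular points are dense in the model, the second bound also holds against the best similar test tailored to the alternative. The oracle inequality extends to hypotheses on the mean of any random vector with bounded, well-conditioned covariance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X_1,\dots,X_n$ be independent $\cN_p(0,\Theta)$ vectors with $\Theta$ positive definite. We consider the hypothesis
\begin{equation}\label{H}
H:\ f_1(\Theta)=\dots=f_q(\Theta)=0,
\end{equation}
where the $f_j$ are real polynomials. The classical examples are the tetrads $\theta_{uz}\theta_{vw}-\theta_{uw}\theta_{vz}$ of the one-factor model \cite{Spearman}. Models with more factors have constraints of higher degree \cite{DSS}.

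The solution set of \eqref{H} is usually singular. At singular points the likelihood ratio and Wald statistics lose their chi-square limits \cite{Drton,DX}, and with several constraints the Wald statistic can diverge \cite{DRZ}. Valid critical values have been derived from curvature bounds \cite{AM} and from quadratic approximations \cite{BN}. Sturma, Drton and Leung \cite{SDL} proposed a general method, which estimates a given list of constraints by incomplete U-statistics. For one constraint, Leung and Sturma \cite{LS} proved that the standardized incomplete U-statistic is within $n^{-1/2}$ of normal, up to logarithms and a constant depending on the degree, however close $\Theta$ is to a singularity. They left open the treatment of non-Gaussian data, unknown variances and multiple constraints.

These singularity-agnostic approximations control the level of a test. Power raises two further problems. First, incomplete U-statistics become normal by adding noise, and near a singularity this noise dominates. It can square the sample size needed for a single tetrad (Section~\ref{sec:tetrad}). Second, the list in \eqref{H} is arbitrary, since every $\sum_j g_jf_j$ with polynomial $g_j$ is also a constraint. Barnhill et al.\ \cite[Section 3.4.2]{Barnhill} show by simulation that the choice of list matters, and observe that one would ideally use all constraints simultaneously. The constraints form an infinite-dimensional space, so it is not clear that this can be done at a reasonable cost.

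\subsection{New contributions}
We compare a test with an oracle that is told the true distribution and then picks the best constraint. Write $n^*$ for the sample size it needs, $D=p(p+1)/2$ for the number of parameters, and $r$ for the codimension of the model. We prove the following.
\begin{enumerate}
\item One test, valid at every null point, needs $O(\min\{\sqrt D\,n^*,\ D+rn^*\})$ observations at every alternative (Theorem~\ref{thm:main}). The bound involves neither the number of equations, nor their degrees, nor the nature of the singularities. Gaussianity is not essential.
\item On every model with a regular point of codimension $r$, every test needs order $\sqrt r\,n^*$ observations at some alternatives (Theorem~\ref{thm:lower}). So the cost of not knowing the best constraint is an absolute constant for one equation, and is of order exactly $p$ when $r\asymp p^2$.
\item The oracle is as good as any statistic that has mean zero on a nonparametric version of the null (Proposition~\ref{prop:oracle}). For the bound with factor $r$, it may also be given every test that is similar in the Gaussian model, provided regular points are dense in the null.
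\end{enumerate}

The main step is to replace all constraints by one entire function: the sum of squares of an orthonormal basis of the ideal in Fock space, multiplied by a Gaussian factor. This function is large wherever some constraint is detectable, and we show that it can be estimated with a variance that is bounded uniformly over all models.

Several ingredients come from elsewhere. Fock space is that of Bargmann \cite{Bargmann}. Projection on the span of the null states is the standard optimal one-sided test in quantum property testing \cite{MdW}, and our first statistic can be viewed as a classical simulation of it. Its variance calculation follows the pattern of inner-product statistics \cite{CQ}. We estimate entire functions by a form of the Poisson estimator \cite{BPRF}, whose variance is an instance of the Poisson--Fock isometry \cite{LP}. The bound with factor $r$ uses imaginary noise, as in \cite{Stefanski}, and a local version of Klartag's inequality for tubes around complex analytic sets \cite{Klartag}. The link between similar tests and ideals goes back to Linnik \cite{Linnik}; McCormack \cite{McCormack} develops it for multinomial models. We are not aware of an earlier oracle inequality over the whole ideal with a factor of smaller order than $D$.

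\subsection{Outline and notation}
Section~\ref{sec:which} introduces the oracle and the estimator. Section~\ref{sec:main} states the results and reduces them to two lemmas, which are proved in Section~\ref{sec:two}. Section~\ref{sec:disc} discusses what remains open. The other proofs are in the appendices.

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $z\cdot w=\sum_jz_jw_j$ without conjugation. The letter $C$ denotes absolute constants. For a Hermitian matrix $A\succeq0$, $Z_A$ is a centered complex Gaussian vector with $\E Z_AZ_A^*=A$ and $\E Z_AZ_A^T=0$, and $Z_t=Z_{tI}$.

For an entire function $F$ and a real matrix $A\succeq0$, put
\begin{equation}\label{v}
v_A(F,\theta)=\E|F(\theta+Z_A)-F(\theta)|^2=\sum_{j\ge1}\frac{\|\nabla^jF(\theta)\|_A^2}{j!},
\qquad \|T\|_A^2=\langle T,A^{\otimes j}T\rangle .
\end{equation}
The equality follows from the orthogonality of monomials. The series gives
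\begin{equation}\label{mono}
v_A(F,\theta)\le s\,v_{A'}(F,\theta)\qquad\text{if }A\preceq sA'\text{ and }0<s\le1 .
\end{equation}
The Cauchy--Schwarz inequality applied to the Taylor series gives
\begin{equation}\label{point}
|F(y+h)|^2\le e^{|h|^2/t}\,\E|F(y+Z_t)|^2\qquad(y,h\in\C^D).
\end{equation}

\section{Which constraint should be tested?}\label{sec:which}

\subsection{The oracle sample size}
It is convenient to work more generally. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ vectors in $\R^D$ with law $P$, mean $\theta$ and covariance $\Gamma$. The \emph{Gaussian model} is the case $\xi_i=X_iX_i^T$, $\theta=\Theta$, where symmetric matrices carry the Frobenius inner product. There
\begin{equation}\label{Gamma}
\var\{\tr(M\xi_1)\}=2\tr(M\Theta M\Theta)\qquad\text{for symmetric }M.
\end{equation}

Let $V$ be a nonempty proper subset of $\C^D$ that is the zero set of some real polynomials, and consider $H:\theta\in V$. Let $\cI$ be the ideal of all real polynomials vanishing on $V$. Let $r$ be the largest codimension of an irreducible component of $V$; thus $r\le q$ in \eqref{H}. A point of $V$ is \emph{regular} if the gradients there of the members of $\cI$ span a space of dimension equal to the local codimension.

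For a polynomial $f$ of degree at most $k$, there is a unique symmetric function of $k$ vectors that is affine in each argument and equals $f(x)$ at $(x,\dots,x)$. Its value at $(\xi_1,\dots,\xi_k)$ is the complete U-statistic $U_k(f)$, which is unbiased for $f(\theta)$. Expanding it around $\theta$ gives the Hoeffding decomposition, and hence
\begin{equation}\label{hoeff}
\var U_k(f)=\sum_{j=1}^k\frac{\|\nabla^jf(\theta)\|_\Gamma^2}{j!\,k(k-1)\cdots(k-j+1)}\ \ge\ v_{\Gamma/k}(f,\theta).
\end{equation}

\begin{definition}
For $\theta\notin V$, the \emph{oracle sample size} $n^*$ is the least $k\ge1$ for which some $f\in\cI$ of degree at most $k$ satisfies $f(\theta)\neq0$ and $\var U_k(f)\le f(\theta)^2$.
\end{definition}

The oracle would gain nothing from other distribution-free statistics. The following is proved in Appendix~\ref{app:A}.

\begin{proposition}[U-statistics suffice]\label{prop:oracle}
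Suppose $\Gamma$ is invertible. Let $\mathcal Q$ be a set of probability densities with respect to $P$ that is relatively open in $\{g\in L^\infty(P):\E_Pg=1\}$. Assume that those means of members of $\mathcal Q$ which lie in $V$ are Zariski dense in $V$. Let $\psi\in L^2(P^k)$ have mean zero under every member of $\mathcal Q$ that satisfies $H$. Then some $f\in\cI$ of degree at most $k$ has
\[
f(\theta)=\E_P\psi,\qquad \var_PU_k(f)\le\var_P\psi .
\]
\end{proposition}

A test is \emph{similar} if its rejection probability is constant on the null. If a test on $k$ observations is similar on $\mathcal Q$, and its power at $P$ exceeds its level by $1/2$, then the proposition gives $n^*\le k$. For multinomial data, $\mathcal Q$ can be the open simplex, so this covers all similar tests.

\subsection{The example of tetrads}\label{sec:tetrad}
In the Gaussian model, suppose that $\cI$ contains all $2\times2$ minors of an off-diagonal block $M$ of $\Theta$. This holds for every such block in the one-factor model, and for the block defined by any edge in a latent tree model. Take an alternative with $\Theta\preceq I$. Let $s_1\ge s_2\ge\cdots$ be the singular values of its block, and let $\delta^2=\sum_{i\ge2}s_i^2>0$ be the squared distance of the block from rank one.

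In the corresponding singular bases, the oracle can use
\[
f=\sum_{i<j}s_is_j(M_{ii}M_{jj}-M_{ij}M_{ji}),
\]
which is a linear combination of tetrads. Put $a=\sum_is_i^2$ and $b=\sum_{i<j}s_i^2s_j^2$. At the alternative, $f=b$, $|\nabla f|^2\le2ab$ and $|\nabla^2f|^2=4b$, while $2b\ge a\delta^2\ge\delta^4$. By \eqref{Gamma}, the block of $\xi_1$ has covariance at most $I$. So \eqref{hoeff} gives
\[
\frac{\var U_k(f)}{f(\Theta)^2}\le\frac4{k\delta^2}+\frac4{k(k-1)\delta^4},
\qquad\text{and hence}\qquad n^*\le2+\frac5{\delta^2}.
\]

Now let $\delta$ be small, let $\Theta$ be close to $I/2$, and let the entries of $M$ be of order $\delta/p$. Each tetrad is then $O(\delta^2/p^2)$, and its kernel has variance of order one. Its incomplete U-statistic with budget $O(n)$ has a small signal-to-noise ratio until $n$ is of order $p^4/\delta^4$. Theorem~\ref{thm:main} detects this alternative from $O(p/\delta^2)$ observations, without being told the block or the singular vectors.

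\subsection{One entire function should stand in for all constraints}
We seek a single function that is small on $V$ and large wherever $n^*$ is small. The next lemma shows that it need not be a polynomial. Its proof is in Appendix~\ref{app:A}.

\begin{lemma}[Poissonized U-statistics]\label{lem:poisson}
Let $F$ be entire and real on $\R^D$, and fix $\theta_0\in\R^D$. Let $N$ be Poisson with mean $\lambda$, independent of the data. Put
\[
\hat F=\sum_{j=0}^N\lambda^{-j}\sum_{1\le i_1<\dots<i_j\le N}\nabla^jF(\theta_0)[\xi_{i_1}-\theta_0,\dots,\xi_{i_j}-\theta_0]
\]
and $A=\lambda^{-1}\{\Gamma+(\theta-\theta_0)(\theta-\theta_0)^T\}$. If $v_A(F,\theta)<\infty$, then
\[
\E\hat F=F(\theta),\qquad\var\hat F=v_A(F,\theta).
\]
\end{lemma}

\section{A singularity-agnostic oracle inequality}\label{sec:main}

In the Gaussian model we also consider a second oracle. Let $n^\circ(\Theta)$ be the least $k$ for which some test on $k$ observations is similar on the Gaussian null and has power at $\Theta$ exceeding its level by at least $1/2$. That test may depend on $\Theta$. Unbiased tests are similar, so they are included.

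\begin{theorem}[Oracle inequality]\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $V$, $n$ and $\alpha\in(0,1/2]$.
\begin{enumerate}
\item[(i)] (General data.) There is a randomized test, depending only on $(V,n,\alpha)$, that rejects with probability at most $\alpha$ whenever $\theta\in V$ and $\Gamma\preceq I$. It rejects with probability at least $1-\alpha$ whenever $\theta\notin V$, $\kappa^{-1}I\preceq\Gamma\preceq I$ for some $\kappa\ge1$, and
\begin{equation}\label{bound1}
n\ge C\log(1/\alpha)\,\min\bigl\{\sqrt D\,\kappa n^*,\ D+r\kappa n^*\bigr\}.
\end{equation}
\item[(ii)] (Gaussian model.) There is a randomized test, depending only on $(V,n,\alpha)$, that rejects with probability at most $\alpha$ at every positive definite $\Theta\in V$. It rejects with probability at least $1-\alpha$ at every positive definite $\Theta\notin V$ for which
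\begin{equation}\label{bound2}
n\ge C\log(1/\alpha)\,\min\bigl\{p\,n^*,\ p^2+rn^*\bigr\}.
\end{equation}
\item[(iii)] (Similar tests.) Suppose that regular points are dense among the positive definite points of $V$. Then the test in (ii) can be chosen to have power at least $1-\alpha$ also when $n\ge C\log(1/\alpha)(p^2+rn^\circ)$.
\end{enumerate}
\end{theorem}

The converse, proved in Appendix~\ref{app:B}, applies to each model separately and to all tests.

\begin{theorem}[Lower bound]\label{thm:lower}
In the Gaussian model, suppose that $V$ has a positive definite regular point of local codimension $r$. For all sufficiently large $n$ and every test of level $\alpha$ on $n$ observations, there is an alternative with $n^*\le3n/\sqrt r$ at which the power is at most $\alpha+1/5$.
\end{theorem}

We make three comments.
\begin{enumerate}
\item[(a)] In the setting of Theorem~\ref{thm:lower}, let $N(m)$ be the least sample size at which some test of level $0.1$ has power $0.9$ on all of $\{\Theta:n^*\le m\}$. For all large $m$, the two theorems give
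\[
\tfrac13\sqrt r\ \le\ N(m)/m\ \le\ C\min\{r,p\}.
\]
The two sides match for bounded $r$. They also match whenever the dimension of the model is at most a fixed fraction, less than one, of $D$.
\item[(b)] The problem of \cite{LS} has $r=1$. Under the assumption in (iii), once $n\ge C\log(1/\alpha)p^2$, one test matches every similar test at every alternative up to a factor $C\log(1/\alpha)$ in sample size, whatever the degree of the constraint.
\item[(c)] A factor $D$ is elementary. By \eqref{point} and \eqref{hoeff}, $\dist(\theta,V)^2$ is at least of order $1/(\kappa n^*)$, so one can reject when a confidence ball misses $V$. The content of Theorem~\ref{thm:main} is the reduction from $D$ to $\sqrt D$ or $r$, for every model. This is special to equality constraints. When the null is an orthant of Gaussian means, each alternative is detected by one linear inequality, yet the cost of not knowing it is $D$ up to logarithms \cite{BCG}.
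\end{enumerate}

The proof uses two separating functions.

\begin{lemma}[First separating function]\label{lem:B}
For every $m>0$ there is an entire function $B$, depending only on $(V,m)$, with $B(\R^D)\subset[0,1]$ and the following properties at every $\theta\in\R^D$.
\begin{enumerate}
\item[(a)] $B(\theta)=0$ if $\theta\in V$.
\item[(b)] $B(\theta)\ge1/2$ if some $f\in\cI$ has $f(\theta)\ne0$ and $v_{I/m}(f,\theta)\le f(\theta)^2$.
\item[(c)] $v_A(B,\theta)\le8\epsilon B(\theta)+16\epsilon^2$ for every real $A\succeq0$ with $\epsilon=m|A|\le1/8$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Second separating function]\label{lem:Psi}
For every $W\subset\C^D$ and $t>0$ there is an entire function $\Psi$, depending only on $(W,r,t)$, with $\Psi(\R^D)\subset[0,1]$ and the following properties. Let $\theta\in\R^D$, and let $K\subset\C^D$ be a closed ball with center $\theta$ and radius $\rho\ge10\sqrt{Dt}$.
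\begin{enumerate}
\item[(a)] $\Psi(\theta)\le1/5$ if $\theta\in W$ and, in a neighborhood of $K$, $W$ is a closed analytic set of codimension at most $r$ at each of its points.
\item[(b)] $\Psi(\theta)\ge4/5$ if, for some $0<m\le1/(1200rt)$, there is a polynomial $G$ with $G(\theta)=0$, $v_{I/m}(G,\theta)\le1$ and $|G|\ge1/2$ on $W\cap K$.
\item[(c)] $v_{tI/2}(\Psi,\theta)\le1/4$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
Put $L=\lceil4\log(1/\alpha)\rceil$ and $\lambda=\lfloor n/(3L)\rfloor$. If $\lambda<10^4\sqrt D$, the test accepts. This case is excluded by \eqref{bound1} when $C$ is large, since $\kappa n^*\ge1$. Otherwise take $B$ and $\Psi$ from the lemmas, with
\[
m=\frac{\lambda}{10^4\sqrt D},\qquad W=V,\qquad t=\frac{200}\lambda\Bigl(1+\frac{100D}\lambda\Bigr).
\]

Form $L$ disjoint blocks of $3\lambda$ observations. In each block, let $\theta_0$ be the mean of the first $\lambda$ observations, and draw an independent Poisson variable $N$ with mean $\lambda$. If $N>2\lambda$, the block votes to accept. Otherwise compute $\hat B$ and $\hat\Psi$ from the next $N$ observations, and vote to reject if $\hat B>1/4$ or $\hat\Psi>1/2$. The test rejects if more than half of the blocks vote to reject.

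Suppose $\Gamma\preceq I$. With probability at least $0.99$ we have $|\theta_0-\theta|^2\le100D/\lambda\le\sqrt D$. On this event the matrix $A$ of Lemma~\ref{lem:poisson} satisfies
\[
m|A|\le2\cdot10^{-4},\qquad A\preceq\frac1{100}\cdot\frac t2I .
\]
Condition on $\theta_0$, and for the analysis define the estimators on $\{N>2\lambda\}$ using further independent observations. Lemma~\ref{lem:poisson}, both parts (c) and \eqref{mono} show that they are unbiased, with $\var\hat B\le1/600$ and $\var\hat\Psi\le1/400$. Also $\Pr(N>2\lambda)\le1/\lambda$. By Chebyshev's inequality, the event
\begin{equation}\label{good}
N\le2\lambda,\qquad|\hat B-B(\theta)|<1/4,\qquad|\hat\Psi-\Psi(\theta)|<3/10
\end{equation}
has unconditional probability at least $0.9$.

If $\theta\in V$, both parts (a) show that the block votes to accept on \eqref{good}.

Now suppose \eqref{bound1} holds, and let $f$ be the oracle's constraint. By \eqref{mono} and \eqref{hoeff},
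\[
v_{I/(\kappa n^*)}(f,\theta)\le v_{\Gamma/n^*}(f,\theta)\le f(\theta)^2 .
\]
If the first term attains the minimum in \eqref{bound1}, then $m\ge\kappa n^*$ for large $C$, and so $B(\theta)\ge1/2$. If the second does, then $t\le400/\lambda\le1/(1200r\kappa n^*)$ for large $C$. The polynomial $G=1-f/f(\theta)$ equals $1$ on $V$, so Lemma~\ref{lem:Psi}(b) gives $\Psi(\theta)\ge4/5$. In either case the block votes to reject on \eqref{good}.

By Hoeffding's inequality, the majority is wrong with probability at most $e^{-0.32L}\le\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Let $\hat\Theta$ be the sample covariance of the first $\lfloor n/2\rfloor$ observations, and put $\Sigma=\hat\Theta^{-1/2}\Theta\hat\Theta^{-1/2}$. For $k\ge p$, the singular values of a $k\times p$ standard Gaussian matrix lie within $\sqrt p+u$ of $\sqrt k$ with probability at least $1-2e^{-u^2/2}$ \cite[Theorem II.13]{DS}. Hence there is an absolute $C_0$ such that, for $n\ge C_0\{p+\log(1/\alpha)\}$,
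\begin{equation}\label{white}
I/2\preceq\Sigma\preceq2I
\end{equation}
with probability at least $1-\alpha/2$. For smaller $n$, which \eqref{bound2} excludes, the test accepts.

Condition on $\hat\Theta$. Apply the linear map $M\mapsto\hat\Theta^{-1/2}M\hat\Theta^{-1/2}/\sqrt8$ to $V$ and to the remaining $\xi_i$. This changes neither $r$ nor $n^*$. On \eqref{white}, formula \eqref{Gamma} gives $I/16\preceq\Gamma\preceq I$ for the transformed data. Now use part (i) with level $\alpha/2$ and $\kappa=16$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}
Let $\cT$ be the set of complex symmetric matrices with positive definite real part. It is convex and is preserved by inversion and by real congruences. The Gaussian density therefore extends holomorphically to $\cT$, and so does the power function of any test. The following lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}[Power functions are nearly polynomial]\label{lem:power}
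Let $\beta$ be the power function of a test on $k$ Gaussian observations, and let $\Sigma$ be positive definite. There is a polynomial $G$ on complex symmetric matrices with $G(0)=0$, $v_{I/(4k)}(G,0)\le1$ and
\[
\bigl|G(z)-2\{\beta(\Sigma^{1/2}(I+z)\Sigma^{1/2})-\beta(\Sigma)\}\bigr|\le1/2\qquad\text{for }|z|\le1/4 .
\]
\end{lemma}

Let $W$ be the union of those irreducible components of the analytic set $V\cap\cT$ that contain a real regular point. It is a closed analytic subset of $\cT$ of codimension at most $r$. By the density assumption it contains the whole null. Near a real regular point, $V$ is the complexification of its real part. By the identity theorem, the power function of a similar test therefore equals its level everywhere on $W$.

Modify the test in (ii) as follows. Put $\rho=1/24$. Whenever $10\sqrt{Dt}\le\rho$, construct $\Psi$ from the image of $W$ instead of that of $V$.

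In the transformed coordinates the mean is $\theta=\Sigma/\sqrt8$, and a displacement $h$ from $\theta$ corresponds to $z=\sqrt8\,\Sigma^{-1/2}h\Sigma^{-1/2}$. On \eqref{white} we have $|z|\le6|h|$. So the ball $K$ of radius $\rho$ about $\theta$ has $|z|\le1/4$ and lies in $\cT$. Lemma~\ref{lem:Psi}(a) still applies, and the level is preserved. Since $W\subset V$, the power statement in (ii) is preserved too.

Suppose $n\ge C\log(1/\alpha)(p^2+rn^\circ)$. For large $C$ we have $10\sqrt{Dt}\le\rho$ and $144n^\circ\le1/(1200rt)$. Apply Lemma~\ref{lem:power} to the oracle's similar test, written in the whitened variables. As a function of $\theta+h$, the resulting polynomial has $v_{I/(144n^\circ)}(G,\theta)\le1$, and $|G|\ge1-1/2$ on $W\cap K$. Lemma~\ref{lem:Psi}(b) gives $\Psi(\theta)\ge4/5$, and we conclude as before. \qed

\section{The two separating functions}\label{sec:two}

\subsection{The sum of squares of all constraints}
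\begin{proof}[Proof of Lemma~\ref{lem:B}]
After multiplying the coordinates by $\sqrt m$, we may take $m=1$. Fock space is the Hilbert space of entire functions with inner product $\langle f,g\rangle=\E f(Z_1)\overline{g(Z_1)}$. For $z\in\C^D$ put $e_z(w)=\exp(z\cdot w-z\cdot z/2)$. Expanding in monomials gives, for every real polynomial $f$,
\begin{equation}\label{coherent}
\langle e_z,f\rangle=e^{-z\cdot z/2}f(z),\qquad
\langle e_z,e_w\rangle=\exp\{-(z-\bar w)\cdot(z-\bar w)/2\}.
\end{equation}
In particular $\|e_z\|^2=\exp(2|\im z|^2)$.

By the Gram--Schmidt process, choose orthonormal real polynomials $g_1,g_2,\dots$ that span $\cI$. Define
\begin{equation}\label{Bdef}
B(z)=e^{-z\cdot z}\sum_\ell g_\ell(z)^2=b(z,z),\qquad
b(z,w)=\sum_\ell\langle e_z,g_\ell\rangle\langle e_w,g_\ell\rangle .
\end{equation}
By Bessel's inequality the series for $b$ converges, with partial sums bounded by $\|e_z\|\|e_w\|$. So $b$ and $B$ are entire, and $0\le B\le1$ on $\R^D$. Part (a) is clear.

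For (b), consider $fe_\theta$. Replacing $e_\theta$ by its Taylor polynomials and using dominated convergence shows that $fe_\theta$ lies in the closure of $\cI$. Its value at $\theta$ is $f(\theta)e^{|\theta|^2/2}$. Shifting the Gaussian measure gives
\[
\|fe_\theta\|^2=\E|f(\theta+Z_1)|^2=f(\theta)^2+v_I(f,\theta).
\]
Expand $fe_\theta$ in the $g_\ell$, evaluate at $\theta$ and apply the Cauchy--Schwarz inequality. The result is
\[
f(\theta)^2\le B(\theta)\{f(\theta)^2+v_I(f,\theta)\},
\]
which proves (b).

For (c), let $Z,Z'$ be independent copies of $Z_{2A}$. The covariance of $(Z_A,Z_A)$ is at most that of $(Z,Z')$. So \eqref{mono}, applied to $b$ on $\C^{2D}$, gives
\begin{equation}\label{decouple}
v_A(B,\theta)\le\E|b(\theta+Z,\theta+Z')-b(\theta,\theta)|^2 .
\end{equation}
The random element $e_{\theta+Z}$ is square integrable, because $\im Z\sim\cN(0,A)$ and $A\preceq I/8$. Its mean is $e_\theta$, by the mean value property. Let $R$ be its covariance operator.

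Let $x$, $y$ and $y'$ be the sequences of inner products of $e_\theta$, $e_{\theta+Z}-e_\theta$ and $e_{\theta+Z'}-e_\theta$ with the $g_\ell$. Then $|x|^2=B(\theta)$, and $S=\E yy^*$ is a compression of $R$. The difference in \eqref{decouple} equals $x\cdot y+x\cdot y'+y\cdot y'$. These three terms are orthogonal, and $\E|y\cdot y'|^2=\sum_{\ell,\ell'}S_{\ell\ell'}^2$. Therefore
\begin{equation}\label{HS}
v_A(B,\theta)\le2B(\theta)\|R\|_{\rm HS}+\|R\|_{\rm HS}^2 .
\end{equation}

The operator $R$ does not involve $V$, and its norm can be bounded directly. The second moment operator of $e_{\theta+Z}$ is $e_\theta\otimes e_\theta^*+R$, a sum of two positive operators. Hence
\[
1+\|R\|_{\rm HS}^2\le\|e_\theta\otimes e_\theta^*+R\|_{\rm HS}^2=\E|\langle e_{\theta+Z},e_{\theta+Z'}\rangle|^2 .
\]
The real and imaginary parts of $\zeta=Z-\overline{Z'}$ are independent $\cN(0,2A)$ vectors. By \eqref{coherent}, the last expectation is
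\[
\E\exp(|\im\zeta|^2-|\re\zeta|^2)=\det(I-16A^2)^{-1/2}\le(1-16\epsilon^2)^{-1/2}\le1+16\epsilon^2 .
\]
Thus $\|R\|_{\rm HS}\le4\epsilon$, and \eqref{HS} proves (c).
\end{proof}

\subsection{The smoothed indicator of a tube}
Klartag \cite{Klartag} proved that if $f:\C^D\to\C^r$ is holomorphic and $f(0)=0$, then tubes around $f^{-1}(0)$ have at least the Gaussian measure of tubes around a subspace of codimension $r$. We need a weaker estimate, but for sets that are analytic only locally and need not be defined by $r$ equations. It is proved in Appendix~\ref{app:C}.

\begin{lemma}[Local tube inequality]\label{lem:tube}
Let $\theta\in W\subset\C^D$. Suppose that, in a neighborhood of the closed ball $K$ of radius $\rho$ about $\theta$, $W$ is a closed analytic set of codimension at most $r$ at each of its points. Then for all $t,d>0$,
\[
\Pr\{\dist(\theta+Z_t,W)>d\}\le rt/d^2+Dt/\rho^2 .
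\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
For real $\theta$, define
\[
\Psi(\theta)=\Pr\{\dist(\theta+Z_t,W)^2>10rt\}.
\]
Integrating over $\im Z_t$ first gives $\Psi(\theta)=\E\varphi(\theta+\re Z_t)$ with $0\le\varphi\le1$. So $\Psi$ is a Gaussian convolution and extends to an entire function. Since $\re Z_t\sim\cN(0,tI/2)$, the Hermite expansion of $\varphi$ gives
\[
v_{tI/2}(\Psi,\theta)=\sum_{j\ge1}\frac{(t/2)^j|\nabla^j\Psi(\theta)|^2}{j!}=\var\varphi(\theta+\re Z_t)\le\frac14 .
\]
This is (c). Lemma~\ref{lem:tube} gives $\Psi(\theta)\le0.1+0.01$ in case (a).

For (b), put $Y=\theta+Z_t$. Then $\Pr(|Y-\theta|>\rho/2)\le0.04$. Suppose that $|Y-\theta|\le\rho/2$ and $\dist(Y,W)^2\le10rt$. Since $10rt<\rho^2/4$, a point $a$ of the closure of $W$ nearest to $Y$ lies in the interior of $K$, so $|G(a)|\ge1/2$. By \eqref{point},
\[
1/4\le e\,\E\bigl[\,|G(Y+Z')|^2\mid Y\bigr],
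\]
where $Z'$ is an independent copy of $Z_{10rt}$. Markov's inequality and \eqref{mono} now give
\[
1-\Psi(\theta)\le0.04+4e\,v_{(10r+1)tI}(G,\theta)\le0.04+44e\,rtm\le1/5 .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} handles arbitrarily many constraints, needs no knowledge of $\Theta$ in the Gaussian model, and extends beyond Gaussian data. It gives finite-sample control of the level, not a pivotal limit law as in \cite{LS}. Three questions remain.

\subsection{Intermediate codimension}
For $1\ll r\ll D$, we have not closed the gap between $\sqrt r$ and $\min\{r,\sqrt D\}$. We do not know whether the factor $\sqrt r$ is attainable for every model.

\subsection{Small samples and stronger oracles}
The additive term $D$ in \eqref{bound1} comes from the error of the preliminary estimate $\theta_0$, and we do not claim that it is necessary. It is also open whether the bound $p\,n^*$ holds with $n^\circ$ in place of $n^*$.

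\subsection{Computation}
The constants are not optimized, and we do not claim that the test runs in polynomial time. Parts (a) and (c) of Lemma~\ref{lem:B} hold, with the same proof, when the sum in \eqref{Bdef} runs over any finite orthonormal list of constraints. Such a truncation preserves the level. It would be useful to know for which models a short list also preserves the power.

\appendix

\section{Additional material for Section~\ref{sec:which}}\label{app:A}

\subsection{Proof of Proposition~\ref{prop:oracle}}
Let $u$ be the orthogonal projection of $\psi$ in $L^2(P^k)$ onto the symmetric functions that are affine in each argument. Then $u=U_k(f)$ for $f(x)=u(x,\dots,x)$. It has the same mean as $\psi$ and no larger variance. It remains to show that $f\in\cI$.

Let $g_0\in\mathcal Q$ have mean $\theta'\in V$, and put
\[
\mathcal A=\{g\in L^2(P):\E_Pg=1,\ \E_P[g(\xi_1)\xi_1]=\theta'\},\qquad
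J(g)=\E_P\Bigl[\psi\prod_{i=1}^kg(\xi_i)\Bigr].
\]
The functional $J$ is a continuous polynomial on $L^2(P)$. It vanishes on an $L^\infty$ neighborhood of $g_0$ in $\mathcal A\cap L^\infty$. By restriction to lines, it vanishes on all of $\mathcal A\cap L^\infty$. This set is dense in $\mathcal A$, because $\mathcal A$ is closed and has finite codimension. So $J=0$ on $\mathcal A$.

The affine function $g(x)=1+(\theta'-\theta)^T\Gamma^{-1}(x-\theta)$ belongs to $\mathcal A$, and $\prod_ig(\xi_i)$ lies in the space onto which we projected. Therefore
\[
0=J(g)=\E_P\Bigl[u\prod_ig(\xi_i)\Bigr]=u(\theta',\dots,\theta')=f(\theta').
\]
Such points $\theta'$ are Zariski dense in $V$, so $f\in\cI$. \qed

\subsection{Proof of Lemma~\ref{lem:poisson}}
For $F_u(z)=e^{u\cdot(z-\theta)}$ with $u\in\R^D$, we have
\[
\hat F_u=e^{u\cdot(\theta_0-\theta)}\prod_{i\le N}\{1+u\cdot(\xi_i-\theta_0)/\lambda\}.
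\]
The formula $\E\prod_{i\le N}a(\xi_i)=\exp[\lambda\{\E a(\xi_1)-1\}]$ gives
\[
\E\hat F_u\hat F_w=e^{u^TAw}=\E F_u(\theta+Z_A)\overline{F_w(\theta+Z_A)} .
\]
We may differentiate at $u=w=0$ any number of times, because $\E\prod_{i\le N}(1+|\xi_i-\theta_0|)^2<\infty$. Hence $\E\hat F\hat G=\E F(\theta+Z_A)\overline{G(\theta+Z_A)}$ for all real polynomials $F,G$. Taking $G=1$ and $G=F$ proves the lemma for polynomials.

For entire $F$, consider its Taylor polynomials at $\theta$. Their estimators converge to $\hat F$ almost surely, since only finitely many derivatives enter. They form a Cauchy sequence in $L^2$, since the series \eqref{v} converges. The mean and variance therefore pass to the limit. \qed

\section{Additional proofs for Section~\ref{sec:main}}\label{app:B}

Let $L_z$ be the likelihood ratio of $\cN_p(0,I+z)$ to $\cN_p(0,I)$ for $k$ observations, extended holomorphically to complex symmetric $z$ with $|z|<1$. For such $z$ we have $\re(I+z)^{-1}\succ I/2$. So $z\mapsto L_z$ is holomorphic with values in $L^2$, and a Gaussian integration gives
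\begin{equation}\label{kernel}
\E_IL_z\overline{L_w}=\det(I-z\bar w)^{-k/2}=\exp\Bigl\{\frac k2\sum_{i\ge1}\frac{\tr(z\bar w)^i}i\Bigr\}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:power}}
By a linear change of the data we may take $\Sigma=I$. Write $L_z=\sum_j\mathcal L_j(z^{\otimes j})$, where $\mathcal L_j$ is a linear map from symmetric $j$-tensors to $L^2$.

The part of \eqref{kernel} of bidegree $(j,j)$ is a combination of products of traces with nonnegative coefficients that do not depend on $p$. Taking $p=1$ shows that these coefficients sum to
\[
c_j=\frac{(k/2)(k/2+1)\cdots(k/2+j-1)}{j!}.
\]
Each product of traces equals $\langle\Pi z^{\otimes j},w^{\otimes j}\rangle$, where $\Pi$ permutes the factors of $(\C^p)^{\otimes2j}$ and so has norm one. It follows that $\|\mathcal L_j\|^2\le c_j$.

Let $\varphi$ be the test function and put $\psi=2\{\varphi-\beta(I)\}$. Then $\E_I\psi=0$ and $\E_I\psi^2\le1$, so
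\[
2\{\beta(I+z)-\beta(I)\}=\E_I\psi L_z=\sum_{j\ge1}T_j[z^{\otimes j}],\qquad|T_j|^2\le c_j .
\]
Let $G$ be the sum of the terms with $j\le k$. For these terms $j!\,c_j\le(2k)^j$, and hence
\[
v_{I/(4k)}(G,0)=\sum_{j=1}^k\frac{j!\,|T_j|^2}{(4k)^j}\le1 .
\]
For $j>k$ we have $c_j\le\binom{k+j-1}j\le4^j$. So when $|z|\le1/4$, the remaining terms contribute at most $\sum_{j>k}2^{-j}\le1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
We apply the usual second moment argument, as in \cite{CM}, in the normal space of $V$. By a congruence, assume that the regular point is $I$. Choose $f_1,\dots,f_r\in\cI$ whose gradients $E_1,\dots,E_r$ at $I$ are orthonormal. For $s\in\{-1,1\}^r$, put
\[
\delta^2=\frac{\sqrt r}n,\qquad\Delta_s=\frac\delta{\sqrt r}\sum_js_jE_j,\qquad f_s=\frac1{\sqrt r}\sum_js_jf_j .
\]

Let $n\to\infty$ with $V$ fixed, and take $k=\lfloor3/\delta^2\rfloor$. At $\Theta=I+\Delta_s$ we have $f_s(\Theta)=(1+o(1))\delta$. By \eqref{Gamma} and \eqref{hoeff}, $\var U_k(f_s)=(2/3+o(1))\delta^2$. So for large $n$, each of these matrices is an alternative with $n^*\le3n/\sqrt r$.

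Let $s,s'$ be independent and uniform. By \eqref{kernel} with $n$ observations, the likelihood ratio of the uniform mixture of these alternatives has second moment
\[
\E\det(I-\Delta_s\Delta_{s'})^{-n/2}=(1+o(1))\,\E\exp\Bigl(\frac{s\cdot s'}{2\sqrt r}\Bigr)\le e^{1/8}+o(1).
\]
The total variation distance between the mixture and the null law at $I$ is thus at most $\frac12(e^{1/8}-1)^{1/2}+o(1)$, which is eventually below $1/5$. So the average power is at most $\alpha+1/5$. \qed

\section{Additional proof for Section~\ref{sec:two}}\label{app:C}

Klartag \cite{Klartag} uses stochastic localization to decompose a Gaussian measure into Gaussians of rank at most $r$ centered on the analytic set. We implement the same idea by a maximum principle, which accommodates singular points and a boundary.

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
Let $h:\C^D\to[0,1]$ be smooth, with compact support in the open set $\{\dist(\cdot,W)>d\}$. Put
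\[
U(a,A)=\E\bigl[h(a+Z_A)-\rho^{-2}|a+Z_A-\theta|^2\bigr].
\]
Fix $\eta>0$. Let $(a,A)$ maximize $U(a,A)-\eta\tr A$ over the compact set of pairs with $a\in W\cap K$ and $A$ Hermitian, $0\preceq A\preceq tI$. We claim that $|a-\theta|=\rho$ or $\rank A\le r$.

Suppose neither holds. The intersection of $W$ with $a+\operatorname{range}A$ has dimension at least $(D-r)+\rank A-D\ge1$ at $a$. It therefore contains a nonconstant holomorphic disc through $a$ (see \cite{Chirka} for both facts). Write this disc as
\[
c(\zeta)=a+\zeta^ju+O(|\zeta|^{j+1}),\qquad j\ge1,\quad0\ne u\in\operatorname{range}A .
\]
For small $s>0$, the matrix $A_s=A-s^{2j}uu^*$ is positive semidefinite, and $c(\zeta)\in W\cap K$ for $|\zeta|=s$.

Compare the random displacements $\Delta_1=Z_{s^{2j}uu^*}$ and $\Delta_2=c(se^{i\omega})-a$, where $\omega$ is uniform on $[0,2\pi]$. Both satisfy
\[
\E\Delta=0,\quad\E\Delta\Delta^T=0,\quad\E\Delta\Delta^*=s^{2j}uu^*+O(s^{2j+1}),\quad\E|\Delta|^3=O(s^{3j}).
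\]
For $\Delta_2$, the first two identities are the mean value property. The second and third derivatives of $U(\cdot,A_s)$ are bounded uniformly in $s$. Taylor's theorem therefore gives
\[
\E U(a+\Delta_2,A_s)=\E U(a+\Delta_1,A_s)+O(s^{2j+1})=U(a,A)+O(s^{2j+1}).
\]
On the other hand, $-\eta\tr A_s=-\eta\tr A+\eta s^{2j}|u|^2$. For small $s$, the average of the objective over the admissible pairs $(a+\Delta_2,A_s)$ thus exceeds its maximum. This contradiction proves the claim.

If $|a-\theta|=\rho$, then $U(a,A)\le0$. If $\rank A\le r$, then $U(a,A)\le\Pr(|Z_A|>d)\le rt/d^2$. Comparing with the admissible pair $(\theta,tI)$ gives
\[
\E h(\theta+Z_t)-Dt/\rho^2-\eta Dt\le rt/d^2 .
\]
Let $\eta\to0$ and take the supremum over $h$.
\end{proof}

\end{document}
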